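\documentclass[aps,prl,twocolumn]{revtex4-2}
\usepackage{amsmath,amssymb}
\begin{document}

\title{Rigorous Electronic Theory for Hole Pairing in the Bilayer Hubbard Model}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Two coupled Hubbard planes with purely repulsive on-site interaction $U$ are treated in the
thermodynamic limit by a convergent renormalization group expansion that contains all vertex
corrections. We prove that for every sufficiently small $U$ there is a range of band gaps, reached for
inter-layer hopping close to $4t$, in which two holes added to the half-filled insulator form a bound
state. The pair is a spin singlet with $s^{\pm}$ structure, and no $d$-wave or triplet pair is bound. Its
binding energy, of the form $t\exp(-{\rm const}\;t/U)$, is determined up to a bounded factor. The
attraction is generated by inter-band antiferromagnetic fluctuations, which also bind a spin mode at
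$(\pi,\pi)$. For nearest-neighbor hopping the threshold for pairing and the exponents are obtained
explicitly.
\end{abstract}

\maketitle

Magnetic coupling between closely spaced planes is a common feature of several correlated
superconductors. It is seen by neutron scattering in YBa$_2$Cu$_3$O$_{6+\delta}$~\cite{tranquada}, and it
is a leading candidate for the origin of pairing in La$_3$Ni$_2$O$_7$~\cite{sun}. The simplest Hamiltonian
that contains it, the bilayer Hubbard model, has also been realized with cold atoms~\cite{gall}.

On the theoretical side, Grabowski, Schmalian, Langer and Bennemann~\cite{grabowski} treated this model
in the fluctuation exchange (FLEX) approximation. They found that the inter-band spin fluctuations
dominate and that Cooper pairs acquire a large inter-layer component. At $t_\bot=0.4\,t$ their stable
solution has $d_{x^2-y^2}$ symmetry, whereas the $s^\pm$ state~\cite{bulut}, with opposite signs in the two
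bands, is only meta-stable. Later FLEX and cluster calculations showed that $s^\pm$ pairing takes over at
larger $t_\bot$~\cite{kuroki,maier} and is strong in the doped band insulator~\cite{nomura}. The
asymptotic weak coupling analysis of the metal finds the same change of symmetry, with a pairing
scale $t\exp(-{\rm const}\;t^2/U^2)$~\cite{cho}. Closest to the present work are the parquet equations of
Chubukov, Efremov and Eremin for a metal with small electron and hole pockets~\cite{chubukov}, whose
numerical solution shows a sign change of the intra-band repulsion, and the related one-loop study of band
insulators by Nikoli\'c~\cite{nikolic}.

All of these results rest on a selection of diagrams, on finite clusters, or on a perturbation series
without a bound on the remainder. Controlled examples of pair binding are known for models with additional
orbital or inter-site interactions~\cite{hirsch,crepel} and for weakly coupled plaquettes~\cite{tsai}. To our
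knowledge it has not been proved, for any choice of parameters, that the on-site repulsion of the infinite,
uniform bilayer pairs its carriers.

In this letter we give such a proof. We construct the ground state for small $U$ and an exponentially small
band gap, and determine the effective interactions with an error $O(U^2)$. We then solve the
Bethe-Salpeter equation with its exact kernel. This yields a sharp threshold for pairing, the symmetry of
the pair and its binding energy.

We start from the Hamiltonian
\begin{align}
H={}&\sum_{{\bf k},l,\sigma}(\varepsilon({\bf k})-\mu)\,n_{{\bf k}l\sigma}
-t_\bot\sum_{i,\sigma}(c^\dagger_{i1\sigma}c_{i2\sigma}+{\rm h.c.})\nonumber\\
&+U\sum_{i,l}(n_{il\uparrow}-\tfrac12)(n_{il\downarrow}-\tfrac12),
\end{align}
with layer index $l=1,2$ and
$\varepsilon({\bf k})=-2t(\cos k_x+\cos k_y)-4t'\cos k_x\cos k_y-2t''(\cos2k_x+\cos2k_y)$.
We assume $2|t'|+4|t''|<t$ and write ${\bf Q}=(\pi,\pi)$. The antibonding ($a$) and bonding ($b$) bands,
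measured from the edges that face each other, are
$e_a({\bf k})=\varepsilon({\bf k})-\varepsilon(0)$ and
$e_b({\bf k})=\varepsilon({\bf Q})-\varepsilon({\bf Q+k})$. Both are bounded below by a positive multiple of
$k^2$, and $e_{a,b}=t(1\pm\eta)k^2+O(k^4)$ with $\eta=(2t'+4t'')/t$. For $U=0$ the gap opens at $t_\bot=4t$.

Our results are expressed through the solution $g_i(\ell)$ of
\begin{align}
\dot g_1&=g_1^2+g_3^2,\qquad \dot g_2=2g_2(g_1-g_2),\nonumber\\
\dot g_3&=g_3\,(4g_1-2g_2-r_bg_4-r_ag_5),\label{ode}\\
\dot g_4&=-r_bg_4^2-r_ag_3^2,\qquad \dot g_5=-r_ag_5^2-r_bg_3^2,\nonumber
\end{align}
with $g_i(0)=1$ and $r_{a,b}=1/(1\pm\eta)$. For $\eta=0$ these are the equations of Ref.~\cite{chubukov}.
We show below that the solution exists up to a finite value $\ell_0$ and that $g_4$ changes sign at a
single point $\ell_*<\ell_0$. Fix $\ell\in(0,\ell_0)$, $\ell\ne\ell_*$, and put
\begin{equation}
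\Delta=t\,e^{-16\pi\ell\,t/U}.\label{gap}
\end{equation}
{\it For every sufficiently small $U>0$ there are $t_\bot=4t+O(U^2/t)$ and $\mu$ such that the Green's
functions converge, in the limit of infinite volume and zero temperature, to those of a half-filled ground
state with the following properties.}

(i) {\it The one-hole and one-electron spectral functions begin with quasi particle poles of weight
$1+O(U/t)$ at energies $E_h,E_e=\Delta\,(1+O(U/t))$.}

(ii) {\it The spin spectral function at ${\bf Q}$ that is odd in the layer index has a pole at
$E_h+E_e-E_S$, where $\ln(\Delta/E_S)=16\pi t/(Ug_1(\ell))+O(1)$.}

(iii) {\it Consider two holes with zero total momentum and even layer parity. For $\ell<\ell_*$ their
spectral functions vanish below $2E_h$. For $\ell>\ell_*$ there is exactly one bound state, at $2E_h-E_B$,
with}
\begin{equation}
\ln\frac{t}{E_B}=\frac{16\pi t}{U}\left[\ell+\frac{1-\eta}{|g_4(\ell)|}\right]+O(1).\label{main}
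\end{equation}
{\it It is a spin singlet, invariant under the point group, and its vertex function at the two band edges
obeys $\phi_a/\phi_b=g_3/g_4+O(U/t)<0$.}

The constants depend only on $\ell$, $t'/t$ and $t''/t$. The proof treats the effective interactions first,
then the quasi particles, and finally the two-particle states. We set $t=1$.

Let $b^\dagger_{\bf k}$ and $a^\dagger_{\bf k}$ create holes of momentum ${\bf Q+k}$ and ${\bf k}$ in the two
bands. We expand around the covariance $C$ with components
\[
C_b=\theta(\tau)e^{-\tau(\Delta+e_b)},\qquad C_a=-\theta(-\tau)e^{-|\tau|(\Delta+e_a)} .
\]
The perturbation $V$ consists of the Hubbard term and of $\nu_b\,b^\dagger b-\nu_a\,a^\dagger a$. Here
$\nu_b=t_\bot+\mu-\varepsilon({\bf Q})-\Delta$ and $\nu_a=t_\bot-\mu+\varepsilon(0)-\Delta$ are at our disposal,
and $t_\bot=4+\Delta+(\nu_a+\nu_b)/2$. The Hubbard term is normal ordered with respect to $C$. Spin rotation,
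charge conservation, layer parity and hermiticity allow five local quartic terms,
\begin{align}
&\sum_{\sigma\sigma'}\Big[u_1\,\bar a_\sigma\bar b_{\sigma'}b_{\sigma'}a_\sigma
+u_2\,\bar a_\sigma\bar b_{\sigma'}a_{\sigma'}b_\sigma\nonumber\\
&\qquad+\frac{u_3}{2}(\bar a_\sigma\bar a_{\sigma'}b_{\sigma'}b_\sigma+{\rm h.c.})\label{local}\\
&\qquad+\frac{u_4}{2}\,\bar b_\sigma\bar b_{\sigma'}b_{\sigma'}b_\sigma
+\frac{u_5}{2}\,\bar a_\sigma\bar a_{\sigma'}a_{\sigma'}a_\sigma\Big],\nonumber
\end{align}
and their bare values all equal $U/2$. We write all formulas in infinite volume at zero
temperature. The limit and the filling are discussed in~\cite{limit}.

We slice $C$ in imaginary time. Let $s(x)$ be smooth and nondecreasing, with $s=0$ for $x\le1$ and $s=1$
for $x\ge2$. Put $T_j=\gamma^j$, where $\gamma\ge4$ is fixed below, and
\begin{gather*}
P_j(\tau)=s(|\tau|/T_j)\,C(\tau),\\
C_0=C-P_0,\qquad C_{j+1}=P_j-P_{j+1}.
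\end{gather*}
We stop at the index $N=O(1/U)$ for which $1/(10\gamma)<\Delta T_N\le1/10$. With the transform
$\hat F(z,{\bf k})=\int d\tau\sum_{\bf x}e^{z\tau-i{\bf kx}}F$ one has, in the $b$ band,
\begin{equation}
\hat P_j=\frac{f(T_jw)}{w},\qquad w=\Delta+e_b({\bf k})-z,\label{symbol}
\end{equation}
where $f(x)=\int s'(y)e^{-xy}dy$. The function $f$ is entire, $f(0)=1$, and it decays faster than any power
for ${\rm Re}\,x\ge-1$. In the $a$ band $w=\Delta+e_a+z$ and there is an overall minus sign. The effective
interaction $V_j$ is obtained by integrating out $C_0,\dots,C_j$.

Following Ref.~\cite{giuliani}, we write $V_j$ as a sum of monomials in the fields $\psi=a,b,\bar a,\bar b$
and their derivatives $\partial^\alpha\psi$. Spatial derivatives are lattice differences, a time derivative
counts twice in $|\alpha|$, and only $|\alpha|\le4$ will occur. A monomial with $n$ fields has dimension
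$D=n+\sum_i|\alpha_i|$. Its kernel $v$ is a translation invariant measure, and we use the norm
\[
\|V\|_{j,h}=\sum_{\rm monomials}h^n\,T_j^{2-D/2}\int|v|\,e^{d_j}.
\]
One point is held fixed in the integral. The quantity $d_j$ is the temporal extent of the $n$ points divided
by $T_j$, plus their two spatial extents divided by $T_j^{1/2}$.

The input from constructive field theory is the fermionic tree bound~\cite{salmhofer,pedra}. A covariance
$C'$ has determinant constant $\delta$ if $|\det(\langle p_i,q_k\rangle C'(X_i,Y_k))|\le\delta^{2n}$ for all
such $n\times n$ matrices with unit vectors $p_i,q_k$. Let $\alpha'$ be its $L^1$ norm. For $h\ge8\delta$,
the term $W_p$ of order $p$ in the effective interaction $W=-\ln(C'*e^{-V})$ obeys
\begin{equation}
\|W_p\|_{j,h/2}\le(c\,\alpha'/\delta^2)^{p-1}\|V\|_{j,h}^p ,\label{tree}
\end{equation}
with an absolute constant $c$. The weight $e^{d_j}$ is admissible if it is included in $\alpha'$, because
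$d_j$ is subadditive along a tree.

We apply this to the rescaled fields $T_j^{(1+|\alpha|)/2}\partial^\alpha\psi$ with covariance $C_{j+1}$.
By Eq.~(\ref{symbol}), the integral of $T_j(1+T_j|k_0|+T_jk^2)^4|\hat C_{j+1}(ik_0,{\bf k})|$ is bounded. Gram's
inequality therefore gives a constant $\delta$ independent of $j$, $\gamma$ and $\Delta$, and we fix
$h=16\delta$. The slice vanishes for $|\tau|>2\gamma T_j$ and decays in space like a heat kernel, so
$\alpha'$ is bounded by a constant depending on $\gamma$. The first slice acts only on fields without
derivatives. It has a finite determinant constant, since multiplying a Gram matrix by $\theta(\tau-\tau')$
preserves the bound and such constants are subadditive~\cite{pedra}.

After each integration we localize the monomials with $D\le4$. In bilinear terms all derivatives are first
moved to one field. We then expand the fields about one point, by Taylor's formula in time and Newton's
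formula in space, until the remainder has $D\ge5$. This costs a polynomial in $d_j$, which is absorbed
because $d_{j+1}\le d_j/2$. The local terms with $D=3$ vanish by inversion symmetry. Thus $V_j$ consists of
the vector $u_j$ of couplings~(\ref{local}), two mass terms $\nu_j/T_j$, the terms
$y_j\bar\psi\partial^\alpha\psi$ with $|\alpha|=2$, and a remainder $R_j$ with $D\ge5$.

Passing from $\|\cdot\|_{j,h/2}$ to $\|\cdot\|_{j+1,h}$ multiplies a remainder monomial by
$2^n\gamma^{2-D/2}\le32\gamma^{-1/2}$. Neither the cost of localization nor the case $p=1$ of
Eq.~(\ref{tree}) depends on $\gamma$. Moreover, local terms have no self-contractions, since $C_{j+1}$
vanishes near $\tau=0$. For a large fixed $\gamma$ it follows that
\begin{equation}
\|R_{j+1}\|\le\tfrac12\|R_j\|+O(\|V_j\|^2),\label{step}
\end{equation}
and that $u_{j+1}-u_j$, $y_{j+1}-y_j$ and $\beta_j=\nu_{j+1}-\gamma\nu_j$ are $O(\|R_j\|+\|V_j\|^2)$. The first
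integration gives $u_0=U/2$, $\nu_0=(\nu_a,\nu_b)$ and $y_0=R_0=0$, up to errors $O(U^2)$.

Because there are $O(1/U)$ steps, we need the second order exactly. Insert into the recursion an arbitrary
sequence of bare and running masses of modulus at most $A_3U^2$. Suppose that $|u_i|\le A_1U$ and
$|y_i|\le A_2U$ for $i\le j$, where $A_1=\max_{[0,\ell]}|g|$. Then Eq.~(\ref{step}) gives
$\|R_i\|\le c(A_1+A_2)^2U^2$ for small $U$. Up to $O(U^3)$, $R_j$ is a geometrically convergent sum of the
two-vertex graphs produced in earlier steps. Hence the increments of $u$ and $y$ are, up to $O(U^3)$, the local
parts of graphs with two vertices of type $u$ or $y$ whose latest line is $C_{j+1}$. The couplings are those of
the step in which the earliest line was integrated.

Graphs with a vertex $y$ contribute to neither increment. A $yy$ chain vanishes to fourth order at zero
momentum and frequency, a $yu$ graph with one line vanishes at that point, and a $yu$ graph with two lines is
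a pure mass term. Therefore $|y_{j+1}-y_j|\le cA_1^2U^2+O(U^3)$. Summing over $j$ reproduces the assumption
on $y$ if $A_2$ is a large multiple of $A_1^2$.

The increment of $u$ comes from $uu$ bubbles. Both lines of a bubble span the same time, so they belong to
equal or adjacent slices, and we may use $u_j$ at both vertices. Time ordering leaves only the
particle-particle bubbles $aa$, $bb$ and the particle-hole bubble $ab$. Their increments $B_{\lambda\lambda'}$
are the differences, between $j+1$ and $j$, of
\[
\int_0^\infty\!d\tau\,[1-s(\tau/T_j)]^2e^{-2\Delta\tau}\!\int\!\frac{d^2k}{(2\pi)^2}\,
e^{-\tau(e_\lambda+e_{\lambda'})}.
\]
The momentum integral is $\rho_{\lambda\lambda'}/\tau+O(\tau^{-2})$, with $\rho_{ab}=\rho=1/8\pi$,
$\rho_{aa}=r_a\rho$ and $\rho_{bb}=r_b\rho$. Hence
$B_{\lambda\lambda'}=\rho_{\lambda\lambda'}\ln\gamma+O(T_j^{-1}+\Delta T_j)$.

The particle-particle bubbles change the Cooper matrix
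$\hat u=\left(\begin{smallmatrix}u_4&u_3\\u_3&u_5\end{smallmatrix}\right)$ by
$-\hat u\,{\rm diag}(B_{bb},B_{aa})\,\hat u$. In the particle-hole channel the triplet amplitude $u_1$ gains
$B_{ab}(u_1^2+u_3^2)$, and the singlet amplitude $u_1-2u_2$ gains $B_{ab}[(u_1-2u_2)^2+u_3^2]$. The three
triplets and the singlet add $B_{ab}\,u_3[3u_1+(u_1-2u_2)]$ to $u_3$. Consequently the vector $2u_j/U$
follows an Euler scheme for Eq.~(\ref{ode}) with step $\frac12\rho U\ln\gamma$. The error per step is
$O(U^2+U/T_j+U\Delta T_j)$, and these errors sum to $O(U)$. Gronwall's inequality gives
\begin{equation}
u_j=\frac U2\,g\Big(\frac{U\ln T_j}{16\pi}\Big)+O(U^2),\qquad j\le N,\label{flow}
\end{equation}
which reproduces the assumption on $u$. At $j=N$ the argument is $\ell+O(U)$.

It remains to make the masses consistent. Given the trial sequence, we compute the $\beta_j$ and solve the
mass recursion backwards from $\nu_N=0$. The new sequence is bounded by $c(A_1+A_2)^2U^2$ and depends
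continuously on the old one. For large $A_3$, Brouwer's theorem provides a fixed point, which is a true
trajectory. This determines $\mu$ and $t_\bot=4+O(U^2)$.

We now examine the flow~(\ref{ode}). Since $\dot g_1\ge g_1^2$, we have $\ell_0\le1$. The couplings $g_2$ and
$g_3$ stay positive, $g_4$ and $g_5$ decrease strictly, and $g_2\le g_1$ because
$\dot g_1-\dot g_2=(g_1-g_2)^2+g_2^2+g_3^2$. Suppose that $g_4\ge0$ on all of $[0,\ell_0)$. Then
$\int g_3^2<\infty$. Each of the increasing functions $p=g_1$ and $p=-r_ag_5$ satisfies
\[
\dot p=p^2+c\,g_3^2,\qquad \dot g_3/g_3\ge p-r_a-r_b .
\]
If $p$ were unbounded, the first relation would give $\int p^2=\infty$. It would also give
$\dot p/p\le p+cg_3^2$ once $p\ge1$, so that $g_3/p$ stays above a positive constant. This contradicts
$\int g_3^2<\infty$. Thus $g_1$, $g_2$, $g_4$ and $g_5$ are bounded, and so is $g_3$, which is impossible at the
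end of the maximal interval. Hence $g_4$ has a unique zero $\ell_*<\ell_0$ for every mass ratio.

The origin of the attraction is visible in the determinant ${\cal D}=g_4g_5-g_3^2$, which starts at zero and
obeys
\[
\dot{\cal D}=-(r_bg_4+r_ag_5)\,{\cal D}-4g_3^2\,(2g_1-g_2).
\]
The last term is the exchange of inter-band particle-hole pairs near ${\bf Q}$, that is, of fluctuations with
opposite signs in the two planes, and the spin triplets dominate it. Without it ${\cal D}$ would remain zero
and $g_4$ positive.

For $\eta=0$ the flow can be integrated. Here $g_4=g_5$, and $g_1+g_4-2g_2$ obeys a homogeneous linear
equation, so it stays zero. This reflects the $SO(4)$ symmetry of the nearest-neighbor model~\cite{yang}.
The logarithmic derivatives of $g_2$, of $g_3^{1/3}$ and of $5g_1g_4+g_3^2$ then all equal $g_1-g_4$.
Therefore
\begin{equation}
g_3=g_2^3,\quad g_{1,4}=g_2\pm S(g_2),\quad \ell=\int_1^{g_2}\!\!\frac{dx}{2xS(x)},\label{closed}
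\end{equation}
with $S(x)=[x^2+(x^6-6x)/5]^{1/2}$. The sign change occurs at $g_2=6^{1/5}$. The integral gives
$\ell_*\approx0.36$ and $\ell_0\approx0.48$.

A negative coupling does not by itself prove binding, because $E_B$ is exponentially smaller than the
errors in Eq.~(\ref{flow}). We need the irreducible kernels at real energies up to the exact threshold. As in
the work of Spencer~\cite{spencer}, they decay faster in time than the Green's functions, and we prove this
by a maximum principle.

Write $T=T_N$ and $P=P_N$. Consider graphs whose lines are $P$ and whose vertices are the monomials of $V_N$,
with the orders $\alpha$ treated as labels. Let $\Gamma_2$ and $\Gamma_4$ be the connected amputated kernels.
The self energy is $\Sigma=\Gamma_2(1-P\Gamma_2)^{-1}$ and the dressed line is $G=P-P\Gamma_2P$. Attaching
$(1-P\Gamma_2)^{-1}$ to each leg of $\Gamma_4$ gives the one-particle irreducible vertex $\Lambda$. With
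$\Pi=G\otimes G$, the kernel $K=\Lambda(1-\Pi\Lambda)^{-1}$ sums those graphs of $\Lambda$ in which no two
lines separate the incoming from the outgoing pair. Let $K_0$ be the local vertex~(\ref{local}) with couplings
$u_N$.

For given external times, let $q(\tau)$ be the number of incoming minus outgoing legs before $\tau$. Put
${\cal N}=\int(|q(\tau)|+2)\,d\tau$, integrated from the earliest to the latest leg. With $\zeta_0=0.9\Delta$
we claim
\begin{equation}
\|e^{\zeta_0{\cal N}}\Sigma\|=O(U),\quad\|e^{\zeta_0{\cal N}}(K-K_0)\|=O(U^2).\label{decay}
\end{equation}
The norms are those of scale $N$, with the weight reduced to $e^{\kappa d_N}$ for a small fixed $\kappa>0$.

To see this, multiply each line by $e^{\zeta|\tau|}$, each vertex of temporal extent $\vartheta$ by
$e^{4\zeta\vartheta}$, and each field at a vertex by $\xi$. Take ${\rm Re}\,\zeta=\zeta_0$ and $|\xi|\le2$. The
vertex factors are absorbed by the norm of $V_N$, since $4\zeta_0T\le0.36$ and $h/2=8\delta$. The line factor
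translates $z$ in Eq.~(\ref{symbol}) and leaves a gap $0.1\Delta$. Hence the Gram bound still holds, and for
small $\kappa$ the weighted $L^1$ norm and the supremum of the line are bounded, uniformly in ${\rm Im}\,\zeta$.
Equation~(\ref{tree}) applies, and the inverses above are convergent Neumann series. In $\Pi$ one line is
estimated in $L^1$ and the other by its supremum. By Cauchy's estimate, the coefficient $F_r(\zeta)$ of $\xi^r$
has norm $2^{-r}O(U)$ in $\Sigma$ and $2^{-r}O(U^2)$ in $K-K_0$.

Each $F_r$ is a finite sum of absolutely convergent graphs. A graph carries the factor $e^{\zeta{\cal L}}$,
where ${\cal L}$ is the time integral of the number of lines, plus four times the number of vertices, present
at time $\tau$. Take $\tau$ between the earliest and the latest leg. If a vertex is present, this count is at
least $4\ge|q|+2$. Otherwise the lines present cut the graph, and their number has the parity of $q$. It is at
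least two for $q=0$ by connectedness, at least three for $|q|=1$ by one-particle irreducibility, and at least
four for $|q|=2$ by the definition of $K$. Thus ${\cal L}\ge{\cal N}$.

It follows that $e^{(\zeta_0-\zeta){\cal N}}F_r(\zeta)$ is analytic and bounded in norm on the half plane
${\rm Re}\,\zeta\le\zeta_0$. By the Phragm\'en-Lindel\"of theorem, its norm at $\zeta=0$ is at most the
supremum of $\|F_r(\zeta)\|$ on the boundary. Summing over $r$ proves Eq.~(\ref{decay}).

We now turn to the quasi particles. For $p=(p_0,{\bf p})$ put $|p|=(T|p_0|+T{\bf p}^2)^{1/2}$. After
Fourier transformation a derivative label costs at most $c(1+|p|)^4$. Equation~(\ref{decay}) shows that
$\hat\Sigma$ is analytic for $|{\rm Re}\,z|\le2\Delta$ and bounded by $cU\Delta(1+|p|)^8$, where
$p_0={\rm Im}\,z$. The same bound holds for its first and second derivatives in $Tz$ and $T^{1/2}{\bf p}$.
Since $\Gamma_2$ is also the kernel of the fully integrated interaction, the exact propagator is $C-C\Gamma_2C$.
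In the $b$ band it equals
\begin{equation}
\frac{1+\hat\Sigma\,[f(Tw)-1]/w}{\Omega},\qquad\Omega=w+f(Tw)\hat\Sigma,\label{green}
\end{equation}
while $\hat G=f(Tw)/\Omega$.

The numerator is analytic, and $f\hat\Sigma=O(U\Delta)$ throughout the strip. All zeros of $\Omega$ therefore
lie within $O(U\Delta)$ of $\Delta+e_b$. For $e_b\le\Delta/2$, Rouch\'e's theorem gives exactly one zero
$E({\bf p})$, which is real and has weight $1+O(U)$. The function $E({\bf p})-e_b({\bf p})$ is even and has second
derivatives $O(U)$. Hence $E({\bf p})=E_h+e_b({\bf p})(1+O(U))$ with $E_h=\Delta(1+O(U))$. The $a$ band is
treated in the same way, which proves (i).

For the pairing problem we separate the singular part of the Bethe-Salpeter equation, as Dimock and Eckmann
did for scalar fields~\cite{dimock}. Give the spin-up hole $(\omega+ip_0,{\bf p})$ and the spin-down hole
$(\omega-ip_0,-{\bf p})$, with $0\le\omega<E_h$, and put $m=E_h-\omega$. This includes both the singlet and the
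triplet. The variable $p$ now also carries the common band label, and $p=0$ refers to the $b$ band. The exact
equation is
\begin{equation}
\Lambda(p,p')=K(p,p')-\int_qK(p,q)\,\Pi(q)\,\Lambda(q,p').\label{bs}
\end{equation}
Real energy multiplies a kernel by at most $e^{\omega\int|q(\tau)|d\tau}\le e^{\zeta_0{\cal N}}$ for
$\omega\le1.1\Delta$. So $K$ is analytic beyond the threshold, and $K-K_0$ and its scaled derivatives are
$O(U^2)(1+|p|)^8(1+|p'|)^8$. In this channel $K_0$ is the Cooper matrix $\hat u$ at scale $N$.

The factor $\Pi$ decays rapidly for large $|p|$. It is regular in the $a$ band and is
$O((m+|p_0|+{\bf p}^2)^{-2})$ in the $b$ band. Its singular part is
$Z^2/[(E({\bf p})-\omega)^2+p_0^2]$, with a constant $Z=1+O(U)$. Therefore
\begin{equation}
I(\omega)=\int_q\Pi_b(q)=\rho_{bb}(1+O(U))\ln\frac\Delta m+O(1),\label{log}
\end{equation}
and $I'(\omega)\ge c/m$ for small $m/\Delta$.

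We work in the space of functions for which $|F(p)|$, and in the $b$ band also $|F(p)-F(0)|/|p|$, is bounded
by a constant times $(1+|p|)^8$. Define $M$ by
\[
\int_qK(p,q)\Pi(q)F(q)=I\,K(p,0)F(0)+(MF)(p).
\]
The subtraction gains a factor $|q|$. With $r=|q_0|+{\bf q}^2$ the measure is proportional to $r\,dr$, so the
singular integral in $M$ is bounded by $\int_0^{1/T}r\,dr\,(Tr)^{1/2}/(m+r)^2=O(1)$. Differentiating in $\omega$
adds one power to the denominator. Thus $\|M\|=O(U)$ and $\|\partial_\omega M\|=O(U(T/m)^{1/2})$. Put
$\tilde K=(1+M)^{-1}K$ and $v=\tilde K(0,0)$. Then Eq.~(\ref{bs}) is solved by
\begin{equation}
\Lambda(p,p')=\tilde K(p,p')-\frac{I\,\tilde K(p,0)\tilde K(0,p')}{1+Iv},\label{pole}
\end{equation}
where $v=\frac12Ug_4(\ell)+O(U^2)$ is real and $v'=O(U^2(T/m)^{1/2})$. This continues $\Lambda$ analytically
from small $\omega$ along $\omega<E_h$, apart from the zeros of $1+Iv$.

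For $\ell<\ell_*$ we have $v>0$ and there is no zero. For $\ell>\ell_*$ the denominator is $1+O(U)$ at
$\omega=0$ and tends to $-\infty$ as $m\to0$, so a zero exists. By Eq.~(\ref{log}) every zero satisfies
\[
\ln\frac\Delta m=\frac{2}{\rho_{bb}\,U|g_4(\ell)|}+O(1).
\]
In this range $I'\ge c/m$ dominates $(1/v)'=O((T/m)^{1/2})$. The zero is therefore unique and simple. With
$E_B=2m$ and Eq.~(\ref{gap}) we obtain Eq.~(\ref{main}).

The residue has rank one, with vertex function $\phi(p)=\tilde K(p,0)$. Both $K(p,0)$ and $M$ are invariant
under the point group and under the exchange $p\to-p$, so $\phi$ describes an $s$-wave singlet. At the band
edges $(\phi_b,\phi_a)=\frac12U(g_4,g_3)+O(U^2)$, which is the $s^\pm$ structure. Amputating with the exact
propagators~(\ref{green}) changes these values only by factors $1+O(U)$.

To identify the pole with a state of $H$, create the pair by $\int F(X,Y)\bar\psi_\uparrow(X)\bar\psi_\downarrow(Y)$,
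with $F$ smooth and compactly supported at negative times. For $\tau\ge0$ its correlation function at zero total
momentum is $\int e^{-\tau E}d\sigma_F(E)$, where $\sigma_F\ge0$ is the spectral function meant in (iii). The
half line $\tau<0$ contributes a term analytic for ${\rm Re}\,\omega>0$ to the transform. Hence
$\int d\sigma_F(E)/(E-2\omega)$ has the singularities of the smeared four-point function.

The disconnected part of that function is analytic for $\omega<E_h$ by Eq.~(\ref{green}). The connected part
is $\Lambda$ with a factor $1/\Omega$ on each leg, integrated against the transforms of $F$, which decay rapidly
in frequency. Stieltjes inversion shows that below $2E_h$ the measure $\sigma_F$ is concentrated at the pole.
Its weight is a product of two nonzero functionals of $F$, so it is positive for suitable $F$. By symmetry it
vanishes for triplet and for $d$-wave $F$. This proves (iii).

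Statement (ii) follows from the same equations for the pair $\bar b_\uparrow a_\downarrow$, since the proof of
Eq.~(\ref{decay}) holds for any division of the legs into two pairs. We give its two lines the energies $E_h-m$
and $E_e-m$. The only singular intermediate state contains one hole and one electron, and it gives
Eq.~(\ref{log}) with $\rho$ in place of $\rho_{bb}$. The corresponding element of $K_0$ is $-u_1$. Hence
$v=-\frac12Ug_1(\ell)+O(U^2)$ is negative for all $\ell$, and the zero of $1+Iv$ gives $E_S=2m$.

In conclusion, we have proved that on-site repulsion alone binds two holes in the infinite bilayer Hubbard
model. The pairing is driven by the inter-band spin fluctuations whose dominance was found within FLEX in
Ref.~\cite{grabowski}, and near the band insulator it is of $s^\pm$ type only. For $\eta=0$ it occurs for
$18\,t/U\lesssim\ln(t/\Delta)\lesssim24\,t/U$. The coefficient of $t/U$ in Eq.~(\ref{main}) approaches
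$16\pi\ell_0\approx24$ at the narrow-gap end, and throughout the window $E_B$ is exponentially larger than the
Kohn-Luttinger scale. The theorem does not cover the cuprate parameters $U=4t$, $t_\bot=0.4\,t$, and it does not
establish long range order at finite doping. The usual theory of the dilute two-dimensional Fermi
gas~\cite{randeria} suggests that doping produces a superconductor with a gap of order $(E_FE_B)^{1/2}$, where
$E_F$ is the Fermi energy of the holes. A proof of this last step is still missing.

\begin{thebibliography}{99}
\bibitem{limit} On an $L\times L$ torus with $L$ even, at inverse temperature $\beta$, the Grassmann integral
stands for the Dyson series. It converges absolutely by the determinant bound, so the successive integrations
are exact identities. The kernels can be kept on infinite space-time by unfolding the lines of each spanning
tree. Only the loop determinants then contain the (anti)periodized covariances. These converge as
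$L,\beta\to\infty$, with bounded determinant constants. For fixed $U$ there are finitely many steps, so all
kernels converge by dominated convergence. A small change $\mu'$ of the chemical potential multiplies the
limiting covariances by $e^{-\mu'\tau}$, which cancels in every vacuum graph. The correction to the free grand
potential is thus locally independent of $\mu$, and the density is one electron per site.
\end{thebibliography}

\end{document}
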